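\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\SLZ}{\operatorname{SL}_2(\Z)}
\newcommand{\pihol}{\pi_{hol}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Eichler--Selberg Type Identities from a Single Residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\centerline{\bf Abstract}

\noindent
We give a short proof of Mertens' Eichler--Selberg type identities for mock modular forms of weight $\tfrac32$ and for mock theta functions. The non-holomorphic part is written as an integral of exponentials, on which both the Rankin--Cohen bracket and holomorphic projection act by elementary factors. One simple pole then replaces the hypergeometric calculations of the original proof, in both weights and in every degree.

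\section{Introduction}
Since the work of S.~Zwegers \cite{Zw} and of J.~H.~Bruinier and J.~Funke \cite{BF}, Ramanujan's mock theta functions have been understood as examples of \emph{mock modular forms}, the holomorphic parts of harmonic Maa{\ss} forms. Another example, due to D.~Zagier \cite{HZ}, is the series of Hurwitz class numbers
\[\calH(\tau)=\sum_{n\ge0}H(n)q^n,\qquad q=e^{2\pi i\tau},\quad \tau=x+iy\in\bbH .\]
Put $\lambda_j(n)=\frac12\sum_{d\mid n}\min(d,n/d)^j$. For odd $n$ one has
\begin{align}
\sum_{s\in\Z}H(n-s^2)+\lambda_1(n)&=\tfrac13\sigma_1(n),\label{eq:Eichler}\\
\sum_{s\in\Z}(4s^2-n)H(n-s^2)+\lambda_3(n)&=0.\label{eq:Cohen}
\end{align}
The first identity is M.~Eichler's \cite{Ei}. The second belongs to a family conjectured by H.~Cohen \cite{Co} and proved by M.~H.~Mertens \cite{Me1}.

Mertens went on to show in \cite{Me2} that this is a general phenomenon. Take a mock modular form of weight $\frac32$ with holomorphic shadow and a modular form of weight $\frac12$. Their $\nu$th Rankin--Cohen bracket becomes (quasi-)modular after adding indefinite theta series with terms $(a-b)^{2\nu+1}q^{a^2-b^2}$. The same holds for a mock theta function and a theta series of weight $\frac32$.

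His proof starts from the Serre--Stark theorem and the holomorphic projection theorem, and its bulk is the evaluation of the projection. Following notes of Zagier based on an idea of Zwegers, he projects the $\nu+1$ terms of the bracket separately. This produces double sums, which are transformed by two inductions and then summed by the Pfaff--Saalsch\"utz identity. The two weights and the constant term of the shadow each need their own calculation.

Related projection formulas appear in \cite{IRR,BGKR} for vector-valued products and in \cite{MMR} in terms of Jacobi polynomials. Brackets of third order mock theta functions are studied in \cite{ORR,Wa}. A different route to relations of this type, through regularized theta lifts, is taken in \cite{BS,Ma}.

Here we prove both theorems of \cite{Me2} (Theorems \ref{thm:32} and \ref{thm:12}). We keep Mertens' strategy and his two classical inputs, and we replace the evaluation. The idea is to decompose the incomplete Gamma function into exponentials \emph{before} taking the bracket. In weight $\frac32$, with $p=2\nu+1$, the projection of one term is then a constant multiple of
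\[(a^2-b^2)^p\,\Im\int_\R\frac{v\,dv}{(v^2+b^2)(a-iv)^p}=\pi\,\frac{(a^2-b^2)^p}{(a+b)^p}=\pi(a-b)^p .\]
The pole of order $p$ lies in the lower half-plane and never has to be expanded. We also replace the theory of Pell's equation by a short spacing argument, and we allow poles at the cusps.

Sections \ref{sec:pre} and \ref{sec:maass} contain two elementary facts and the notation. The whole computation is in Section \ref{sec:proj}. The two theorems are read off in Sections \ref{sec:32} and \ref{sec:12}, and Section \ref{sec:ex} returns to \eqref{eq:Eichler} and \eqref{eq:Cohen}.

\section{Some Preliminaries}\label{sec:pre}
We fix $N\in\N$, $\nu\in\N_0$ and $\delta\in\{0,1\}$, and put
\[\Gamma=\Gamma_1(4N),\quad k=\tfrac32-\delta,\quad \ell=\tfrac12+\delta,\quad p=2\nu+1,\quad C=\frac{4^{-\nu}}{\Gamma(k)}\binom{2\nu}{\nu}.\]
The rising factorial $(z)_j=z(z+1)\cdots(z+j-1)$ satisfies $j!\,(\frac12)_j=4^{-j}(2j)!$ and $j!\,(\frac32)_j=4^{-j}(2j+1)!$. For $0\le\mu\le\nu$ this gives the familiar formula, also used in \cite{Me2},
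\begin{equation}\label{eq:binom}
\begin{aligned}
\binom{k+\nu-1}{\nu-\mu}\binom{\ell+\nu-1}{\mu}
&=\frac{(k)_\nu(\ell)_\nu}{\mu!\,(k)_\mu\,(\nu-\mu)!\,(\ell)_{\nu-\mu}}\\
&=4^{-\nu}\binom{2\nu}{\nu}\binom{p}{2\mu+1-\delta}.
\end{aligned}
\end{equation}
The next lemma will make our sums converge, whether or not $st$ is a square.

\begin{lemma}\label{lem:spacing}
Let $r,s,t\in\N$. Let $(a,b)=(\sqrt s\,m,\sqrt t\,n)$ run over the solutions of $a^2-b^2=r$ with $m,n\in\N_0$. Then $\sum a^{-1/2}<\infty$.
\end{lemma}
\begin{proof}
The number $u=a+b\ge1$ determines the solution, as $a-b=r/u$. For two solutions with $\rho=u'/u>1$ we have
\[2r(\rho-1)\ge r(\rho-\rho^{-1})=2(ab'-a'b)=2\sqrt{st}\,(mn'-m'n)\ge2,\]
since the equalities force the integer $mn'-m'n$ to be positive. Thus $\rho\ge1+1/r$. So the numbers $u$ grow at least geometrically, and $a\ge u/2$.
\end{proof}

\section{Harmonic Maa{\ss} Forms and Theta Series}\label{sec:maass}
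We write $M_w(\Gamma)$, $S_w(\Gamma)$ and $M^!_w(\Gamma)$ for the holomorphic, cuspidal and weakly holomorphic modular forms of weight $w$, with the theta multiplier if $w\notin\Z$. The symbols $\widetilde M_w(\Gamma)$ and $\widetilde M^!_w(\Gamma)$ denote $M_w(\Gamma)$ and $M_w^!(\Gamma)$ if $w>2$. If $w=2$, they denote the quasi-modular spaces obtained by adding $\C E_2$.

A \emph{harmonic weak Maa{\ss} form} of weight $k$ on $\Gamma$ is a smooth function $f$ which transforms with weight $k$, has at most linear exponential growth at the cusps, and whose \emph{shadow} $\xi f=2iy^k\,\overline{\partial f/\partial\bar\tau}$ is holomorphic on $\bbH$ (see \cite{BF}). Those with shadow in $M_\ell(\Gamma)$ form the space $\mathcal M_k(\Gamma)$, and those with shadow in $S_\ell(\Gamma)$ form $\mathcal S_k(\Gamma)$. From now on,
\[f\in\mathcal M_{\frac32}(\Gamma)\ \text{ if }\delta=0,\qquad f\in\mathcal S_{\frac12}(\Gamma)\ \text{ if }\delta=1,\qquad g\in M_\ell(\Gamma).\]

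For real $\lambda$ let $q^\lambda=e^{2\pi i\lambda\tau}$, and let $\bar q^{\,\lambda}$ be its complex conjugate. For $b\ge0$, with $b>0$ if $\delta=1$, put
\begin{equation}\label{eq:beta}
\beta_b(\tau)=q^{-b^2}\int_{4\pi y}^\infty e^{-b^2u}u^{-k}\,du .
\end{equation}
Then $\xi\beta_b=-(4\pi)^{1-k}q^{b^2}$. So if $\xi f=-(4\pi)^{1-k}\sum_n c(n)q^n$, we have
\begin{equation}\label{eq:split}
f=f^++f^-,\qquad f^-=\sum_n\overline{c(n)}\,\beta_{\sqrt n},
\end{equation}
where the \emph{mock modular form} $f^+$ is a holomorphic $q$-series with finitely many negative powers.

With $D=\frac1{2\pi i}\frac{\partial}{\partial\tau}$, the $\nu$th \emph{Rankin--Cohen bracket} is
\[[f,g]_\nu=\sum_{\mu=0}^\nu(-1)^\mu\binom{k+\nu-1}{\nu-\mu}\binom{\ell+\nu-1}{\mu}D^\mu f\,D^{\nu-\mu}g .\]
It satisfies $[f,g]_\nu|_{p+1}\gamma=[f|_k\gamma,g|_\ell\gamma]_\nu$ for $\gamma\in\SLZ$, where the same square root of the automorphy factor is used in both entries \cite[Theorem 7.1]{Co}. In particular, $[f,g]_\nu$ transforms with weight $p+1$ under $\Gamma$.

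Each $f|_k\gamma$ has an expansion \eqref{eq:split} with rational exponents of bounded denominator. As $y\to\infty$, its non-holomorphic part and all derivatives of that part are $O(y^{-1/2})$, because $\beta_0=(\pi y)^{-1/2}$ and the remainder decays exponentially. The derivatives of $g|_\ell\gamma$ are bounded. Hence
\begin{equation}\label{eq:cusps}
[f,g]_\nu|_{p+1}\gamma=P_\gamma+O(y^{-1/2})\qquad(y\to\infty),
\end{equation}
where $P_\gamma$ is a finite linear combination of powers $q^\lambda$ with $\lambda\le0$.

Finally, for $s,t\in\N$ and Dirichlet characters with $\chi(-1)=\psi(-1)=(-1)^\delta$, we set $\theta_{s,\chi}=\sum_{m\in\Z}\chi(m)m^\delta q^{sm^2}$ and
\begin{align*}
\Lambda_{s,t}^{\chi,\psi}(\tau;\nu)={}&2\sum_{r\ge1}\ \sum_{\substack{sm^2-tn^2=r\\ m,n\ge1}}\chi(m)\overline{\psi(n)}\,(\sqrt s\,m-\sqrt t\,n)^{p}q^r\\
&+\overline{\psi(0)}\sum_{m\ge1}\chi(m)(\sqrt s\,m)^pq^{sm^2}.
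\end{align*}
Here $\psi(0)=0$ unless $\psi$ is the character modulo $1$. The inner sums converge absolutely by Lemma \ref{lem:spacing}, since $a-b\le r/a$. We denote the conductor of $\chi$ by $\mathfrak f_\chi$.

\section{Holomorphic Projection}\label{sec:proj}
For $r>0$ and a function $A$ on $(0,\infty)$ put
\[I_r(A)=\frac{(4\pi r)^p}{(p-1)!}\int_0^\infty A(y)e^{-4\pi ry}y^{p-1}\,dy .\]
The only value we need is
\begin{equation}\label{eq:Iexp}
I_r(e^{-4\pi\lambda y})=\Big(\frac r{r+\lambda}\Big)^p\qquad(\lambda\ge0).
\end{equation}
We quote the holomorphic projection theorem in the form in which it is also taken as known in \cite{Me2}. See \cite{St}, \cite[Ch.~IV, Propositions 5.1 and 6.2]{GZ}, and \cite[Theorem 5]{IRR}, the last applied to the vector of all translates $F|_{p+1}\gamma$.

\begin{proposition}\label{prop:sturm}
Let $F=\sum_{r\in\Z}a_F(r,y)q^r$ be smooth and transform with weight $p+1$ under $\Gamma$. Suppose that for some $\varepsilon>0$:
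\begin{enumerate}[(i)]
\item for every $\gamma\in\SLZ$ there is a constant $P_\gamma$ with $F|_{p+1}\gamma=P_\gamma+O(y^{-\varepsilon})$ as $y\to\infty$;
\item for every $r\ge1$ we have $a_F(r,y)=O(y^{\varepsilon-p})$ as $y\to0$.
\end{enumerate}
Then
\[\pihol F:=P_{\mathrm{id}}+\sum_{r\ge1}I_r\big(a_F(r,\cdot)\big)q^r\in\widetilde M_{p+1}(\Gamma).\]
\end{proposition}

The sources differ in the bound they impose at $y=0$; the definition of $\pihol$ in \cite{IRR} asks for $O(y^{1-p})$. This bound only serves to make $I_r$ converge. Under (i) alone, Hecke's trick gives the coefficients as $\lim_{\sigma\to0^+}I_r(y^\sigma a_F(r,y))$, as in \cite{GZ}, and (ii) allows us to put $\sigma=0$.

Poles at the cusps can be subtracted in the standard way (compare the regularized projection in \cite{MO}). This step is not needed under the growth assumption of \cite{Me2}.

\begin{corollary}\label{cor:poles}
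If the $P_\gamma$ in (i) are allowed to be finite linear combinations of powers $q^\lambda$ with $\lambda\le0$, then $\pihol F\in\widetilde M^!_{p+1}(\Gamma)$.
\end{corollary}
\begin{proof}
The curve $X_1(4N)$ has no elliptic points. So $M_{p+1}(\Gamma)$ is the space of sections of $\Omega(\text{cusps})^{\otimes(\nu+1)}$. This line bundle has larger degree than $\Omega$, so its $H^1$ vanishes and polar parts can be prescribed freely. Choose $G\in M^!_{p+1}(\Gamma)$ with the same negative powers of $q$ as $F$ at every cusp. Proposition \ref{prop:sturm} applies to $F-G$, and $\pihol F=G+\pihol(F-G)$ because $I_r(1)=1$.
\end{proof}

We now compute the bracket of one term of $f^-$ with one term of $g$, and then its projection. In the next two lemmas $a,b\ge0$, with $a,b>0$ if $\delta=1$, and
\[W(v)=\frac{v\,\Im (a+iv)^p}{v^2+b^2}\quad(\delta=0),\qquad\quad W(v)=\frac{b\,\Re (a+iv)^p}{v^2+b^2}\quad(\delta=1).\]

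\begin{lemma}\label{lem:bracket}
We have $(ab)^\delta[\beta_b,q^{a^2}]_\nu=A_{a,b}(y)\,q^{a^2-b^2}$, where
\[A_{a,b}(y)=C\int_\R W(v)\,e^{-4\pi y(v^2+b^2)}\,dv .\]
\end{lemma}
\begin{proof}
Insert the Gaussian integral $\Gamma(k)u^{-k}=\int_\R v^{2-2\delta}e^{-uv^2}dv$ into \eqref{eq:beta} and integrate over $u$. This gives
\[\beta_b(\tau)=\frac1{\Gamma(k)}\int_\R\frac{v^{2-2\delta}}{v^2+b^2}\;q^{v^2}\,\bar q^{\,v^2+b^2}\,dv ,\]
a classical formula for the incomplete Gamma function \cite[8.6.4]{DLMF}. The Gaussian decay lets us differentiate under the integral. There $D$ acts as multiplication by $v^2$, since it annihilates powers of $\bar q$. By \eqref{eq:binom}, taking the bracket with $q^{a^2}$ therefore multiplies the integrand by
\[4^{-\nu}\binom{2\nu}\nu q^{a^2}\sum_{\mu=0}^\nu(-1)^\mu\binom p{2\mu+1-\delta}v^{2\mu}a^{2\nu-2\mu}.\]
By the binomial theorem, the sum is $v^{-1}\Im(a+iv)^p$ if $\delta=0$, and $a^{-1}\Re(a+iv)^p$ if $\delta=1$.
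\end{proof}

\begin{lemma}\label{lem:residue}
If $r=a^2-b^2\ge1$, then
\begin{equation}\label{eq:value}
I_r(A_{a,b})=\pi C\,(a-b)^p .
\end{equation}
Moreover, with an implied constant depending only on $\nu$,
\begin{equation}\label{eq:bound}
|A_{a,b}(y)|\,e^{-4\pi ry}\ll a^{-1/2}\,y^{1/4-p}e^{-2\pi y}\qquad(y>0).
\end{equation}
\end{lemma}
\begin{proof}
Put $R=a^2+v^2\ge1$. If $\delta=0$, then $|W|\le pR^\nu$ because $|\sin p\phi|\le p|\sin\phi|$. If $\delta=1$, then $|W|\le R^{p/2}\,b/(v^2+b^2)$. Thus $|W|R^{1/4-p}$ is at most $pR^{-3/4}$ or $a^{-1/2}b/(v^2+b^2)$, respectively, and its integral over $\R$ is $\ll a^{-1/2}$. Since $e^{-4\pi yR}\ll(yR)^{1/4-p}e^{-2\pi y}$, we get
\[\int_\R|W(v)|\,e^{-4\pi yR}\,dv\ll a^{-1/2}\,y^{1/4-p}e^{-2\pi y}.\]
This proves \eqref{eq:bound} and allows us to apply $I_r$ under the integral sign. By \eqref{eq:Iexp},
\[I_r(A_{a,b})=C\,r^pJ,\qquad J=\int_\R\frac{W(v)\,dv}{(a^2+v^2)^p}.\]
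Now $(a+iv)^p/(a^2+v^2)^p=(a-iv)^{-p}$. So for $\delta=0$ and $\delta=1$, respectively,
\[J=\Im\int_\R\frac{v\,dv}{(v^2+b^2)(a-iv)^p},\qquad J=\Re\int_\R\frac{b\,dv}{(v^2+b^2)(a-iv)^p}.\]
Let $b>0$. Both integrands are $O(|v|^{-2})$ at infinity, and their only pole in the closed upper half-plane is the simple pole $v=ib$. The residues are $\frac12(a+b)^{-p}$ and $\frac1{2i}(a+b)^{-p}$. In both cases,
\[J=\pi(a+b)^{-p}.\]
For $\delta=0$ this extends to $b=0$ by dominated convergence, as $|W|\le pR^\nu$. Finally, $r/(a+b)=a-b$.
\end{proof}

It remains to add up the terms.

\begin{proposition}\label{prop:main}
Suppose that there are finite decompositions
\begin{equation}\label{eq:decomp}
g=\sum_{s,\chi}c_{s,\chi}\theta_{s,\chi},\qquad \xi f=-(4\pi)^{1-k}\sum_{t,\psi}d_{t,\psi}\theta_{t,\psi},
\end{equation}
and put
\begin{equation}\label{eq:L}
L_\nu^{f,g}=2\pi C\sum_{s,\chi}\sum_{t,\psi}\frac{c_{s,\chi}\overline{d_{t,\psi}}}{(st)^{\delta/2}}\;\Lambda_{s,t}^{\chi,\psi}(\tau;\nu).
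\end{equation}
Then $[f^+,g]_\nu+L_\nu^{f,g}$ lies in $\widetilde M^!_{2\nu+2}(\Gamma)$. It lies in $\widetilde M_{2\nu+2}(\Gamma)$ if $[f,g]_\nu$ is bounded at every cusp.
\end{proposition}
\begin{proof}
Let $F=[f,g]_\nu$ and $r\ge1$. Note that $\chi(m)m^\delta=\chi(|m|)|m|^\delta$, and likewise for $\psi$. By \eqref{eq:split} and Lemma \ref{lem:bracket}, $a_F(r,y)$ is the $r$th coefficient of $[f^+,g]_\nu$ plus
\[\sum_{s,\chi}\sum_{t,\psi}\frac{c_{s,\chi}\overline{d_{t,\psi}}}{(st)^{\delta/2}}\sum_{\substack{m,n\in\Z\\ sm^2-tn^2=r}}\chi(|m|)\overline{\psi(|n|)}\,A_{\sqrt s|m|,\sqrt t|n|}(y),\]
where $n=0$ is omitted if $\delta=1$. By \eqref{eq:bound} and Lemma \ref{lem:spacing}, condition (ii) holds with $\varepsilon=\frac14$, and $I_r$ may be applied term by term.

Each pair $(|m|,|n|)$ occurs four times if $n\ne0$ and twice if $n=0$. So by \eqref{eq:value}, $I_r$ maps the displayed sum to the $r$th coefficient of $L_\nu^{f,g}$. Also, $I_r$ fixes constants, and $P_{\mathrm{id}}$ in \eqref{eq:cusps} is the part of $[f^+,g]_\nu$ with exponents $\le0$. Hence
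\[\pihol F=[f^+,g]_\nu+L_\nu^{f,g}.\]
By \eqref{eq:cusps}, Corollary \ref{cor:poles} applies. If $F$ is bounded at every cusp, then all $P_\gamma$ are constant and Proposition \ref{prop:sturm} applies.
\end{proof}

\section{The Case of Weight $\left(\frac32,\frac12\right)$}\label{sec:32}
For $\delta=0$ we obtain the first main theorem of \cite{Me2}.

\begin{theorem}[Mertens]\label{thm:32}
Let $\Gamma=\Gamma_1(4N)$, $f\in\mathcal M_{\frac32}(\Gamma)$, $g\in M_{\frac12}(\Gamma)$ and $\nu\in\N_0$. Some finite linear combination $L_\nu^{f,g}$ of the series $\Lambda_{s,t}^{\chi,\psi}(\tau;\nu)$, with $\chi,\psi$ even, $s\mathfrak f_\chi^2\mid N$ and $t\mathfrak f_\psi^2\mid N$, has the following property. The function
\[[f^+,g]_\nu+L_\nu^{f,g}\]
is holomorphic on $\bbH$, modular of weight $2\nu+2$ on $\Gamma$ if $\nu>0$, and quasi-modular of weight $2$ on $\Gamma$ if $\nu=0$. It is meromorphic at the cusps, and holomorphic there if $[f,g]_\nu$ is bounded at every cusp.
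\end{theorem}
\begin{proof}
The Serre--Stark theorem \cite[Theorem A]{SS} says that $M_{1/2}(\Gamma_1(4N))$ is spanned by the $\theta_{s,\chi}$ with $\chi$ even and primitive and $s\mathfrak f_\chi^2\mid N$. Both $g$ and $\xi f$ lie in this space, so Proposition \ref{prop:main} applies.
\end{proof}

\begin{remark}
The statement in \cite{Me2} writes $[f,g]_\nu$ for the bracket formed with $f^+$. Boundedness at the cusps is part of the standing assumptions under which the projection is computed in Section 4 of that paper. Holomorphy at the cusps can fail without it. For example, let $\vartheta=\sum_{n\in\Z}q^{n^2}$, let $j$ be the modular invariant, and take $f=j\vartheta^3$ and $g=\vartheta$. Then $fg$ has a pole at $i\infty$ which no $\Lambda_{s,t}^{\chi,\psi}$ can cancel.
\end{remark}

\section{Mock Theta Functions}\label{sec:12}
Now let $\delta=1$. The characters are odd, so $\psi(0)=0$ and $\Lambda_{s,t}^{\chi,\psi}$ is the series called $\Delta_{s,t}^{\chi,\psi}$ in \cite{Me2}. Unary theta series do not span in weight $\frac32$. So here, as in \cite{Me2}, the decompositions \eqref{eq:decomp} are a hypothesis.

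\begin{theorem}[Mertens]\label{thm:12}
Let $\Gamma=\Gamma_1(4N)$, $f\in\mathcal S_{\frac12}(\Gamma)$, $g\in S_{\frac32}(\Gamma)$ and $\nu\in\N_0$. Suppose that $\xi f$ and $g$ are linear combinations of series $\theta_{s,\chi}$ with $\chi$ odd and $s\mathfrak f_\chi^2\mid N$, so that $f^+$ is a mock theta function. Then the conclusion of Theorem \ref{thm:32} holds with odd characters in place of even ones.
\end{theorem}
\begin{proof}
This is Proposition \ref{prop:main} with $\delta=1$.
\end{proof}

\section{Examples}\label{sec:ex}
We check the constants on the two relations from the introduction. Zagier's Eisenstein series \cite{HZ} is
\[f=\calH+\frac1{8\sqrt\pi}\sum_{n\in\Z}\beta_{|n|}\in\mathcal M_{\frac32}(\Gamma_1(4)),\]
where $H(0)=-\frac1{12}$ and $H(1)=H(2)=0$. It has no poles at the cusps. With $g=\vartheta$, Proposition \ref{prop:main} gives
\[\Phi_\nu:=[\calH,\vartheta]_\nu+2^{-2\nu-1}\binom{2\nu}\nu\Lambda_{1,1}^{1,1}(\tau;\nu)\in\widetilde M_{2\nu+2}(\Gamma_1(4)).\]
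For odd $n$, factoring a difference of squares shows that the $n$th coefficient of $\Lambda_{1,1}^{1,1}$ is $2\lambda_p(n)$.

The space $\widetilde M_2(\Gamma_1(4))$ is spanned by $E_2(\tau)$, $E_2(2\tau)$ and $E_2(4\tau)$. So the coefficients of $\Phi_0$ at odd $n$ are a fixed multiple of $\sigma_1(n)$. The first one is $2H(0)+\frac12=\frac13$, which proves \eqref{eq:Eichler}.

For odd $n$, the $n$th coefficient of $\Phi_1$ is half the left side of \eqref{eq:Cohen}. The coefficients of $q^0$, $q^1$ and $q^2$ in $\Phi_1$ vanish. By the valence formula, a nonzero element of $M_4(\Gamma_1(4))$ has order at most $2$ at $i\infty$. Hence $\Phi_1=0$, which proves \eqref{eq:Cohen}.

\end{document}
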